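\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\CL}{\mathrm{C}_{=}\mathrm{L}}
\newcommand{\LCL}{\mathrm{L}^{\CL}}

\title{\bf Weighted Planar Perfect Matching\\ in $\log^{\varepsilon} n$ Rounds of Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an $n$-vertex planar graph with polynomially bounded integer edge weights. For every fixed $\varepsilon>0$ we show that a minimum weight perfect matching of $G$ can be constructed deterministically:
\begin{itemize}
\item in $O(\log^{\varepsilon} n)$ rounds, where a round is a logspace computation that may test integer matrices for singularity,
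\item by uniform threshold circuits of polynomial size and depth $O(\log^{1+\varepsilon} n)$.
\end{itemize}
The same bounds hold for minimum $f$-factors and maximum cuts. The published algorithms use at least $\log n$ rounds, while the best known threshold depth for merely deciding whether a perfect matching exists is $O(\log n)$. Our main tool is a kernelization. Given a matching that misses $k$ vertices, one round reduces the search for a perfect matching to independent planar instances of size $O(k^{1+\eta})$, for any fixed $\eta>0$.
\end{abstract}

\section{Introduction}
This paper asks how much harder it is, in parallel, to find a perfect matching of a planar graph than to detect one. Detection takes a single determinant, and the same determinant gives the minimum weight of a perfect matching~\cite{kasteleyn}. In bipartite planar graphs search is just as easy, since explicit weights make the optimum unique~\cite{dkr}. No such weights are known in the non-bipartite case. Sankowski~\cite{sankowski} and Anari and Vazirani~\cite{av} placed this case in NC by alternating between determinants and combinatorial steps. A step is only guaranteed to shrink the graph by a constant factor, so this approach needs at least $\log n$ successive rounds of determinants. The recursion in~\cite{sankowski} has depth $O(\log^2 n)$.

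We show that far fewer rounds suffice. A \emph{round} is one evaluation of a function computable in logspace with an oracle for singularity of integer matrices (see Section~\ref{sec:prelim}). All weights in this paper are integers of polynomially bounded absolute value, and all circuits are logspace-uniform.

\begin{theorem}\label{thm:main}
For every fixed $\varepsilon>0$, a minimum weight perfect matching of a planar graph can be found in $O(\log^{\varepsilon} n)$ rounds, and by threshold circuits of polynomial size and depth $O(\log^{1+\varepsilon} n)$.
\end{theorem}

With bounded fan-in gates the same algorithm has depth $O(\log^2 n)$. The theorem comes from a way of turning an approximate solution into a small exact instance.

\begin{theorem}\label{thm:kernel}
Fix $\eta>0$. Let $G$ be a planar graph that has a perfect matching, and let a matching that misses $k\ge 1$ vertices be given. In one round we can compute a list of planar graphs, each with $O(k^{1+\eta})$ vertices and each having a perfect matching. From arbitrary perfect matchings of these graphs, a perfect matching of $G$ can be recovered in one round.
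\end{theorem}

By solving instances of size $O(n^{2\delta})$ we find a matching with $k=O(n^{1-\delta})$. Theorem~\ref{thm:kernel} then shrinks the graph by a polynomial factor instead of a constant one.

The best possible statement would be a single round for all planar graphs, and we do not prove it. We do obtain it when we are given a matching that misses at most $2^{(\log n)^{1-\varepsilon}}$ vertices, or a set of that many vertices meeting all odd cycles (Corollary~\ref{cor:one}). The degree of our polynomial size bound depends on $\varepsilon$.

\paragraph*{Related Work}
The first NC algorithms for the bipartite planar case are due to Miller and Naor~\cite{mn} and to Mahajan and Varadarajan~\cite{mv}. The non-bipartite result was extended to one-crossing-minor-free graphs~\cite{ev}, and to a reduction from search to weighted decision in all graphs~\cite{av2}. Without planarity, matching is in quasi-NC~\cite{fgt,st}, and the bipartite case was recently shown to be in NC~\cite{cggrt}. Membership in NC for general graphs remains open.

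We borrow several ideas. The description of blossoms through the weights of almost perfect matchings is due to Cygan, Gabow and Sankowski~\cite{cgs}, Gabow~\cite{gabow}, and Gabow and Sankowski~\cite{gs}; its parallel use comes from~\cite{sankowski}. The weights in Lemma~\ref{lem:forest} are the area weights of~\cite{dkr}. Lemma~\ref{lem:oct} uses the sparsity of graphs of large girth, as does~\cite{fgt}. Lemma~\ref{lem:shrink} is a protrusion argument in the style of~\cite{meta}; sequential kernels for matching with the same parameter are studied in~\cite{mnn}. Solving the parts of a separated planar graph and then repairing the solution goes back to Lipton and Tarjan~\cite{lt}. The new structural facts are Lemmas~\ref{lem:independent} and~\ref{lem:oct}.

\section{Preliminaries}\label{sec:prelim}
Graphs are simple unless stated otherwise. A graph is \emph{factor critical} if deleting any one vertex leaves a graph with a perfect matching. Such a graph is connected, and it is non-bipartite unless it is a single vertex.

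\paragraph*{Rounds}
Singularity of integer matrices is complete for the class $\CL$. Call a function \emph{elementary} if its output has polynomial length and the bits of the output are computable in $\LCL$. A problem is solved in $\rho(n)$ \emph{rounds} if a solution is obtained by iterating a fixed elementary function $\rho(n)$ times, on strings whose length is bounded by a fixed polynomial.

We use the theorem of Allender, Beals and Ogihara~\cite{abo} that $\LCL=\mathrm{NC}^1(\CL)$, in the following form. Consider a uniform polynomial size circuit made of fan-in two gates and oracle gates for a fixed language in $\LCL$, and let an oracle gate with $m$ inputs count as $\lceil\log m\rceil$ towards the depth. If this \emph{weighted depth} is $O(\log n)$, then the circuit computes an elementary function. In particular, elementary functions are closed under composition and under parallel application. We also use the inclusions $\mathrm{NL}\subseteq\LCL\subseteq \mathrm{TC}^1\subseteq\mathrm{NC}^2$ (see~\cite{abo}).

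We say that an instance \emph{reduces} to a list of graphs if all of them have perfect matchings, the list is an elementary function of the instance, and a solution is an elementary function of the instance and of arbitrary perfect matchings of these graphs. A constant number of reductions compose to a reduction.

\paragraph*{Basic Elementary Functions}
The following are elementary:
\begin{itemize}
\item connected components, spanning forests, distances, directed reachability, and planar embeddings~\cite{reingold,am},
\item the minimum weight of a perfect matching in a planar graph, or the answer that there is none.
\end{itemize}
For the second item, shift the weights to be nonnegative, compute a Pfaffian orientation in logspace~\cite{msv,reingold}, and put $\pm y^{w(e)}$ in the skew-symmetric adjacency matrix. The determinant is $(\sum_N y^{w(N)})^2$, where $N$ ranges over perfect matchings~\cite{kasteleyn}. Its coefficients are GapL functions, so each of them is tested for zero in $\CL$.

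\paragraph*{Blossoms and Pieces}
Let $G=(V,E)$ be a planar graph that has a perfect matching, with weights $w$. Let $G^+$ be $G$ with a new vertex $t$ joined to all of $V$, and put $V^+=V\cup\{t\}$. The new edges share one weight, which is $0$ unless we say otherwise. The graph $G^+$ is factor critical. Let $\mu(v)$ be the minimum weight of a perfect matching of $G^+-v$. Although $G^+$ need not be planar, $\mu$ is elementary, since we can try all partners of $t$.

\begin{lemma}[Edmonds~\cite{edmonds}]\label{lem:dual}
There is a laminar family $\cB$ of odd sets, containing $V^+$ and all singletons, and there are numbers $\pi_B$ for $B\in\cB\setminus\{V^+\}$, positive when $|B|>1$, with the following properties. Let $d(u,v)$ be the sum of $\pi_B$ over the sets that contain exactly one of $u,v$.
\begin{enumerate}
\item Every edge has $d(u,v)\le w(uv)$. It is called \emph{tight} if equality holds.
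\item For $u\in B\in\cB$ there is a perfect matching $N(B,u)$ of $G^+[B]-u$ made of tight edges. A set $X\in\cB$ with $X\subseteq B$ is left by no edge of $N(B,u)$ if $u\in X$, and by exactly one otherwise.
\end{enumerate}
\end{lemma}

The members of $\cB$ are \emph{blossoms}. They form the \emph{laminar tree}, whose leaves are the vertices. If the edge from $B$ to its parent has length $\pi_B$, then $d(u,v)$ is the length of the tree path from $u$ to $v$. Only edges at leaves can have nonpositive length.

\begin{lemma}[based on~\cite{cgs,gabow,gs}]\label{lem:compute}
There are numbers $\theta_B$, for $|B|>1$, such that the tree path from $B$ to any $v\in B$ has length $\theta_B/2-\mu(v)$. The family $\cB$ and these numbers are elementary functions of $(G,w)$. Moreover, $w(N(B,u))-\mu(u)$ is the same for all $u\in B$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:blossoms}. Note that an edge $uv$ between two children of $B$ is tight exactly when
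\begin{equation}\label{eq:tight}
w(uv)=\theta_B-\mu(u)-\mu(v).
\end{equation}

Let $X$ be a child of a blossom $B$ with $t\notin B\setminus X$. The \emph{piece} $H(B,X)$ is the graph whose vertices are the other children of $B$. Two of them are adjacent if a tight edge joins them, and we fix one such edge as a representative. Blossoms induce connected graphs, so a piece is a minor of $G$ and is planar. It has a perfect matching, given by $N(B,u)$ for $u\in X$.

\begin{lemma}\label{lem:pieces}
Finding a minimum weight perfect matching of $G$ reduces to the list of its pieces.
\end{lemma}
\begin{proof}
Suppose that every piece comes with a perfect matching. We give each blossom a base, starting with the base $t$ for $V^+$. Let $B$ have base $u$, and let $X$ be the child containing $u$. Then $X$ gets base $u$. We select the edges representing the matching of $H(B,X)$, and the base of every other child is the end of the selected edge in it. The piece is defined, because all blossoms containing $t$ have base $t$.

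By induction, the edges selected inside a blossom cover all its vertices except the base. So we get a perfect matching $N$ of $G$, made of tight edges, that leaves a blossom once if it avoids $t$ and never otherwise. The weight of $N$ is $\sum_{B\not\ni t}\pi_B$. By property 1 of Lemma~\ref{lem:dual}, no perfect matching of $G$ weighs less. The pairs (blossom, base) are those reachable from $(V^+,t)$ in an explicit directed graph, so $N$ is elementary.
\end{proof}

\section{The High Level Idea: Closest Matchings and Odd Cycles}
Lemma~\ref{lem:pieces} lets us choose any weights and pass to the pieces. We apply it three times, each time with weights that make the pieces simpler. Let $M$ be a matching that misses $k$ vertices.
\begin{enumerate}
\item We ask for perfect matchings closest to $M$. Then every piece has an independent set that falls short of half of its vertices by only $O(k)$ (Section~\ref{sec:independent}).
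\item Outside this independent set there may be many edges, but a perfect matching uses only $O(k)$ of them. We give them weights without short additive relations. Then $O(k^{1+\eta})$ vertices meet all odd cycles of a piece (Section~\ref{sec:cycles}).
\item We put area weights on the bipartite remainder. Then $O(k^{1+\eta})$ vertices meet all cycles of a piece (Section~\ref{sec:cycles}).
\end{enumerate}
A planar graph with the last property can be shrunk to $O(k^{1+\eta})$ vertices (Section~\ref{sec:shrink}). The first two steps use planarity only to compute $\mu$. Section~\ref{sec:main} finds $M$ and analyzes the recursion.

In the next three sections $G$ is a planar graph that has a perfect matching.

\section{Finding a Large Independent Set}\label{sec:independent}
\begin{lemma}\label{lem:independent}
Let $M$ be a matching of $G$ that misses $k$ vertices. Give weight $0$ to the edges of $M$ and weight $1$ to all other edges of $G^+$. Then in every piece $H$ an elementary function finds an independent set $R$ with $|V(H)|-2|R|\le k+2$.
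\end{lemma}
\begin{proof}
Fix a blossom $B$ with $|B|>1$. For $v\in V^+$ let $\varphi(v)$ be the length of the tree path from $B$ to $v$. The \emph{branches} are the children of $B$ together with the set $V^+\setminus B$. If $u$ and $v$ lie in different branches, then $d(u,v)=\varphi(u)+\varphi(v)$.

Fix an order on the vertices. Put $s(v)=1$ if $\varphi(v)>0$, or if $\varphi(v)=0$ and $v$ is the smaller end of an edge of $M$. Put $s(v)=-1$ otherwise. An edge $uv$ between different branches has two properties.
\begin{itemize}
\item[(a)] If $uv\in M$, then $\varphi(u)+\varphi(v)\le0$, and so $s(u)+s(v)\le 0$.
\item[(b)] If $uv$ is tight, then either $\varphi(u)+\varphi(v)=1$, or $uv\in M$ and the sum is $0$. In both cases $s(u)+s(v)\ge0$.
\end{itemize}
Let $R$ consist of the children of $B$ on which $s$ is identically $-1$, and let $L$ consist of the other children. By (b), no tight edge joins two members of $R$. By Lemma~\ref{lem:compute}, $R$ is elementary. A piece omits just one child, so it suffices to prove $|L|-|R|\le k+1$.

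A \emph{port} of a branch $X$ is a vertex of $X$ that $M$ does not match inside $X$. Let $s[X]$ be the sum of $s$ over the ports of $X$. The ports of all branches are the ends of the edges of $M$ between branches, and the $k+1$ vertices of $V^+$ missed by $M$. So (a) gives $\sum_X s[X]\le k+1$. The lemma therefore follows from
\begin{equation}\label{eq:ports}
s[V^+\setminus B]\ge 0,\qquad s[X]\ge s(u)\quad\text{for every child $X$ and every $u\in X$}.
\end{equation}

Consider a child $X$ and $u\in X$, and let $N=N(X,u)$. Color red the tree path from $B$ to $u$, and the tree paths between the ends of edges of $N$. By Lemma~\ref{lem:dual} the red paths are edge disjoint. Take the symmetric difference of $N$ with the edges of $M$ inside $X$. Its paths pair up all ports but one, which we call $p_0$. Either $p_0=u$, or one more path leads from $u$ to $p_0$.

Let $P$ be a path that joins two ports $p,q$. It starts and ends with an edge of $N$. Walk in the tree from $B$ to $p$, then through the vertices of $P$ in order, and then from $q$ back to $B$. The steps given by $N$ are red; color the other steps blue. The tree edge at a vertex of $P$ is used once in each color, and no other leaf is visited. Every remaining tree edge has positive length. It is used an even number of times, and at most once in red. Hence the red length is at most the blue length. The edges of $N$ on $P$ are tight and have weight $1$, while the edges of $M$ have $d\le0$. We conclude that $\varphi(p)+\varphi(q)\ge1$, and so $s(p)+s(q)\ge0$.

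If $p_0\ne u$, apply the same argument to the path from $u$ to $p_0$. It starts with an edge of $M$, and now the step from $B$ to $u$ is red. We get $\varphi(u)+1\le\varphi(p_0)$, and so $s(p_0)\ge s(u)$. Summing over the ports gives $s[X]\ge s(u)$.

For the branch $V^+\setminus B$, pick any $b\in B$. No edge of $N(V^+,b)$ leaves $B$, so this matching contains a perfect matching $N$ of the branch. The tree paths of its edges are again edge disjoint. This time all ports are paired up, and the same argument completes the proof of~\eqref{eq:ports}.
\end{proof}

\section{Removing Cycles}\label{sec:cycles}
We first deal with odd cycles. The key observation is that $\mu$ takes few distinct values outside the independent set.

\begin{lemma}\label{lem:oct}
Fix an integer $g\ge2$. Let $R$ be an independent set of $G$, and let $k=|V|-2|R|$. An elementary function finds weights $w$ and, in every piece $H$ of $(G,w)$, a set $F$ of $O((k+1)^{1+1/g})$ vertices such that $H-F$ is bipartite.
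\end{lemma}
\begin{proof}
Let $L=V^+\setminus R$, and let $Z=\{e_1,\dots,e_m\}$ be the set of edges of $G$ with both ends in $L$. Put $D=gm^g+1$ and
\[
w(e_i)=\sum_{l=1}^{g} i^l D^{l-1}.
\]
All other edges of $G^+$ get weight $0$. For $j\le g$, the weight of a $j$-element subset of $Z$ determines the first $g$ power sums of its indices. By Newton's identities, distinct $j$-element subsets have distinct weights.

\emph{The set $A=\{\mu(u):u\in L\}$ has at most $k+1$ elements.} Consider the transversal matroid on $L$ whose independent sets are those that can be matched into $R$. Its rank is $|R|=|L|-(k+1)$. For $u\in L$, an optimal perfect matching of $G^+-u$ matches $R$ onto a base $I$ that avoids $u$. If $u'\in I$ lies in the fundamental circuit of $u$, we can rematch $R$ onto $I-u'+u$. The edges at $R$ have weight $0$, so $\mu(u')\le\mu(u)$. Now let $u_1,\dots,u_j\in L$ have strictly increasing values of $\mu$. Each $u_i$ lies in a circuit that avoids $u_{i+1},\dots,u_j$. So deleting $u_j,\dots,u_1$ in turn never lowers the rank, and $j\le k+1$.

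Fix a piece $H$ of a blossom $B$. Call $e\in Z$ \emph{marked} if $w(e)=\theta_B-\alpha-\beta$ for some $\alpha,\beta\in A$.

\emph{There are $O((k+1)^{1+1/g})$ marked edges.} For each marked edge choose one pair $\alpha\beta$ as above. This defines a graph on $A$, possibly with loops. It has no parallel edges, as the weights are distinct. The alternate edges of a cycle of length $2j\le2g$ would give two disjoint $j$-element subsets of $Z$ of equal weight. Hence a bipartite subgraph containing half of the non-loop edges has girth greater than $2g$. By the Moore bound it has $O(|A|^{1+1/g})$ edges.

A vertex $X$ of $H$ is a blossom that avoids $t$. Put $\sigma(X)=|X\cap L|-|X\cap R|$, an odd number. A perfect matching of $X-v$ has $(\sigma(X)-1)/2$ edges of $Z$ if $v\in L$, and $(\sigma(X)+1)/2$ if $v\in R$. In particular $\sigma(X)\ge1$ when $|X|>1$, since $X$ then meets $L$. The matching $N(V^+,t)$ has $k/2$ edges of $Z$, and it matches all but one vertex of $X$ inside $X$. So at most $k/2$ vertices of $H$ have $\sigma\ge3$.

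Let $F$ consist of these vertices, and of those that contain an end of a marked edge. Take a tight edge $uv$ with $u\in X$ and $v\in Y$, where $X,Y$ are distinct vertices of $H-F$. If it belonged to $Z$, it would be marked by~\eqref{eq:tight}. So we may assume $u\in R$ and $v\in L$.

We claim that $X=\{u\}$. Otherwise $\sigma(X)=1$, and we can pick $u'\in X\cap L$. The matching $N(X,u')$ has no edge of $Z$, and $N(X,u)$ has exactly one, say $e$. By Lemma~\ref{lem:compute}, $\mu(u)=\mu(u')+w(e)$. Now~\eqref{eq:tight} gives
\[
0=w(uv)=\theta_B-\mu(u')-w(e)-\mu(v).
\]
Thus $e$ is marked, which contradicts $X\notin F$. We have shown that exactly one end of each edge of $H-F$ is a singleton from $R$. So $H-F$ is bipartite.
\end{proof}

\begin{lemma}\label{lem:forest}
Let $G-F$ be bipartite. An elementary function finds weights $w$ and, in every piece $H$ of $(G,w)$, a set $F'$ of at most $|F|$ vertices such that $H-F'$ is a forest.
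\end{lemma}
\begin{proof}
Embed each component of $G-F$, and take a spanning tree of its dual rooted at the outer face. Let $uv$ be the edge that separates a face $h$ from its parent, with $h$ on the left of $u\to v$. Set $a(u,v)=-a(v,u)$ to the number of faces in the subtree of $h$. On other edges let $a=0$. The sum of $a$ around each inner face is $1$. So the counterclockwise sum along a simple cycle is the number of faces it encloses, which is not $0$. Put $w(uv)=a(u,v)$, where $u$ lies in the first color class, and give all remaining edges weight $0$. The alternating sum of $w$ along any cycle of $G-F$ is then nonzero.

Let $F'$ be the set of vertices of $H$ that meet $F$. A blossom of size greater than one contains an odd cycle, so all vertices of $H-F'$ are singletons. A cycle of $H-F'$ would thus be a cycle of $G-F$ whose edges satisfy~\eqref{eq:tight}. Its alternating sum would be $0$.
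\end{proof}

\section{Simplifying the Graph}\label{sec:shrink}
We need two standard observations. First, suppose that some vertices of a plane tree are marked. To \emph{close} the marking, we also mark the vertices of degree at least $3$ in the subtree spanned by the marks. This at most doubles their number. Afterwards each unmarked component is joined to marked vertices by at most two edges, so a walk around the tree visits it in at most two arcs.

Second, let $W$ be a set of vertices of a planar graph. Contract the components outside $W$ and apply Euler's formula. We see that the components with at least $3$ neighbors in $W$ have $O(|W|)$ neighbors in total, counted with repetition. We also see that only $O(|W|)$ different nonempty neighborhoods occur.

\begin{lemma}\label{lem:shrink}
Given $F$ such that $G-F$ is a forest, finding a perfect matching of $G$ reduces to one planar graph with $O(|F|)$ vertices.
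\end{lemma}
\begin{proof}
Embed $G$. Let $T$ be a component of $G-F$ with $q\ge3$ neighbors in $F$. Walk around $T$ and list the edges from $T$ to $F$. The cyclic sequence of their ends in $F$ has no subsequence $x,y,x,y$ with $x\neq y$. Indeed, after contracting $T$, the two edges to $x$ would separate the two edges to $y$. A sequence on $q$ letters with this property has at most $2q$ places where the letter changes. At each such place mark the ends in $T$ of both edges, and then close the marking.

Let $W$ consist of $F$ and all marked vertices, so $|W|=O(|F|)$. Every component of $G-W$ has at most $4$ neighbors in $W$. Either it is a whole tree with $q\le2$, or it has at most two marked neighbors and its edges to $F$ form at most two arcs without a change.

Let $U$ be the union of all components of $G-W$ that have a given neighborhood $W_U$. For each $Y\subseteq W_U$, try all ways of matching $Y$ into $U$. Keep the first one, if any, for which the uncovered part of $U$ has a perfect matching. Delete all edges between $U$ and $W$ that were never kept. A perfect matching of $G$ can be changed on each $U$ independently so that it avoids the deleted edges. Thus the graph still has a perfect matching. Only $O(|F|)$ edges now touch $W$, and the other edges form a forest. So the cycle space has dimension $O(|F|)$.

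Next delete the edges that lie in no perfect matching. Each component is now a single edge or has minimum degree at least $2$. Single edges and even cycles are matched directly. The other components have, in total, $O(|F|)$ vertices of degree at least $3$, joined by $O(|F|)$ paths whose inner vertices have degree $2$. Replace each such path of length greater than $4$ by a path of length $3$ or $4$ of the same parity. This preserves perfect matchings in both directions and leaves $O(|F|)$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Choose $g\ge\max(2,1/\eta)$. Apply Lemma~\ref{lem:independent} to $G$, Lemma~\ref{lem:oct} to each resulting piece, and Lemma~\ref{lem:forest} to each of their pieces. By Lemma~\ref{lem:pieces} these are three reductions. Finish with Lemma~\ref{lem:shrink}.
\end{proof}

\section{The Main Routine}\label{sec:main}
We may assume that $G$ has maximum degree $3$. For this, replace a vertex of degree $q$ by a path on $2q-1$ vertices, and attach its edges in cyclic order to the vertices at odd positions. A perfect matching uses exactly one of these edges, and any of them is possible. The graph stays planar and has $O(n)$ vertices.

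The next lemma is a parallel version of a well known fact~\cite{lt,baker}. It is proved in Appendix~\ref{app:division}.

\begin{lemma}\label{lem:division}
Given an $n$-vertex planar graph $G$ and an integer $K\ge1$, an elementary function finds a set $S$ of $O(n/K)$ vertices such that each component of $G-S$ has $O(K^2)$ vertices.
\end{lemma}

A component $P$ of $G-S$ need not have a perfect matching, so we complete it with parity gadgets of the kind used by Fisher~\cite{fisher}. A gadget with $q$ terminals is a chain of triangles $a_ib_ip_i$, for $1\le i\le q$, linked by the edges $b_ia_{i+1}$. Its terminals are $p_1,\dots,p_q$. We may attach a pendant vertex to $a_1$, so we can choose the parity of the number of vertices. Deleting a set of terminals leaves a graph with a perfect matching if and only if an even number of vertices remains. To see this, choose the links from left to right so that each triangle loses an odd number of vertices.

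To build the graph $G_P$, discard the components of $G-P$ that have no edge to $P$. Contract every other component $Q$, keeping parallel edges. Replace the contracted vertex by a gadget whose size has the parity of $|Q|$, attaching its edges to distinct terminals in cyclic order. The graph $G_P$ is planar and has $O(|P|)$ vertices. In a perfect matching of $G$, the number of edges between $P$ and $Q$ has the parity of $|Q|$. Hence $G_P$ has a perfect matching.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\State If $\ell$ is below a suitable constant, use exhaustive search and return.
\State Reduce the maximum degree to $3$, and find $S$ by Lemma~\ref{lem:division} with $K=2^{\lceil\delta\ell\rceil}$.
\ForAll{components $P$ of $G-S$}\Comment{In parallel}
\State Recursively find a perfect matching of $G_P$, and let $M_P$ be its part inside $P$.\label{line:first}
\EndFor
\State Apply Theorem~\ref{thm:kernel} to $G$ and $M=\bigcup_P M_P$, with $\eta=\delta/2$.
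\ForAll{graphs $H$ on the resulting list}\Comment{In parallel}
\State Recursively find a perfect matching of $H$.\label{line:second}
\EndFor
\State Recover a perfect matching of the input graph and return it.
\end{algorithmic}
\caption{Finds a perfect matching in a planar graph $G$ that has one and has at most $2^\ell$ vertices. The parameter $\delta>0$ is a small rational constant.}\label{alg:main}
\end{algorithm}

\begin{lemma}\label{lem:depth}
For every $\varepsilon\in(0,1]$ and all small enough $\delta$, Algorithm~\ref{alg:main} is implemented by an oracle circuit of size $2^{O(\ell)}$ and weighted depth $O(\ell^{1+\varepsilon})$, constructible in space $O(\ell)$.
\end{lemma}
\begin{proof}
Correctness follows from Theorem~\ref{thm:kernel}. Put $a=3\delta$ and $b=1-\delta/2$. The graphs in line~\ref{line:first} have $O(2^{2\delta\ell})$ vertices. A vertex missed by $M$ lies in $S$ or has a neighbor there, so $k\le4|S|=O(2^{(1-\delta)\ell})$. Hence the graphs in line~\ref{line:second} have $O(2^{(1-\delta)(1+\delta/2)\ell})$ vertices. For large $\ell$ we can thus use the parameters $\lfloor a\ell\rfloor$ and $\lfloor b\ell\rfloor$ in the two groups of calls.

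The work before, between and after these groups is elementary. So each of the three stages is one layer of oracle gates with $2^{O(\ell)}$ inputs, one gate per output bit. We pad all lists to a fixed length $2^{O(\ell)}$. The size $\Sigma$ and the weighted depth $\Delta$ then satisfy
\[
\Sigma(\ell)\le 2^{O(\ell)}\bigl(1+\Sigma(\lfloor a\ell\rfloor)+\Sigma(\lfloor b\ell\rfloor)\bigr),\qquad
\Delta(\ell)\le\Delta(\lfloor a\ell\rfloor)+\Delta(\lfloor b\ell\rfloor)+O(\ell).
\]
Since $a,b<1$, we get $\Sigma(\ell)=2^{O(\ell)}$. Choose $\delta$ with $(3\delta)^{\varepsilon}<1/6$. Then
\[
a^{1+\varepsilon}+b^{1+\varepsilon}\le 3\delta\,(3\delta)^{\varepsilon}+1-\delta/2<1,
\]
and induction gives $\Delta(\ell)=O(\ell^{1+\varepsilon})$. A gate is named by the sequence of calls that leads to it and by its index within the last call. The parameters decrease geometrically along this sequence, so a name has $O(\ell)$ bits. This gives the space bound.
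\end{proof}

\section{Minimum Perfect Matching}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\varepsilon\le1$. Check that a perfect matching exists, pass to the pieces for the given weights by Lemma~\ref{lem:pieces}, and run Algorithm~\ref{alg:main} on all of them with $\ell=\lceil\log n\rceil$. This is a uniform oracle circuit of polynomial size and weighted depth $O(\ell^{1+\varepsilon})$.

Schedule the circuit according to the recurrence for $\Delta$. Every gate gets a finishing time that is computable in logspace from its name. Cut time into $O(\ell^{\varepsilon})$ intervals of length $\ell$. A single gate takes time $O(\ell)$, so the gates that finish in one interval form a circuit of weighted depth $O(\log n)$. Consider the function that receives the index of an interval and the values of all earlier gates, fills in the gates of this interval, and increments the index. By the theorem of~\cite{abo} it is elementary. Iterating it solves the problem in $O(\log^{\varepsilon}n)$ rounds. Each round is in $\mathrm{TC}^1$, which gives threshold depth $O(\log^{1+\varepsilon}n)$.
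\end{proof}

For bounded fan-in, replace each oracle gate by an $\mathrm{NC}^2$ circuit. The additive term in the recurrence for $\Delta$ becomes $O(\ell^2)$. As $a^2+b^2<1$, the depth is $O(\log^2n)$.

\begin{corollary}\label{cor:one}
Fix $\varepsilon\in(0,1)$, let $k\le2^{(\log n)^{1-\varepsilon}}$, and let $G$ be a planar graph that has a perfect matching. One round suffices to find:
\begin{itemize}
\item a perfect matching, given a matching that misses at most $k$ vertices,
\item a minimum weight perfect matching, given a set $F$ of at most $k$ vertices such that $G-F$ is bipartite.
\end{itemize}
\end{corollary}
\begin{proof}
In the first case apply Theorem~\ref{thm:kernel}. In the second case pass to the pieces for the given weights. As in Lemma~\ref{lem:forest}, the vertices of a piece that avoid $F$ are singletons, so they induce a bipartite graph. Then apply Lemmas~\ref{lem:forest} and~\ref{lem:shrink}. In both cases we are left with graphs of size polynomial in $k$. By Lemma~\ref{lem:depth} the total weighted depth is $O(\log n+\log^{1+\varepsilon}k)=O(\log n)$.
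\end{proof}

\section{Minimum $f$-Factors and Maximum Cuts}
\begin{corollary}
The bounds of Theorem~\ref{thm:main} hold for minimum weight $f$-factors in planar multigraphs with polynomially bounded $f$, and for maximum weight cuts in planar graphs.
\end{corollary}
\begin{proof}
Sankowski~\cite{sankowski} reduces the first problem to minimum weight planar perfect matching by replacing each vertex with an explicit gadget of polynomial size. Given an embedding, this takes logspace.

For the second problem we may assume that the graph is connected. Its cuts are exactly the edge sets that have even degree at every vertex of the dual. Replace each dual vertex by a parity gadget from Section~\ref{sec:main} with an even number of vertices. Give the gadget edges weight $0$, and negate the original weights. A minimum weight perfect matching then gives a maximum weight cut.
\end{proof}

\begin{thebibliography}{99}\small
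\bibitem{abo} E. Allender, R. Beals, M. Ogihara. The complexity of matrix rank and feasible systems of linear equations. \emph{Comput. Complexity} 8, 1999.
\bibitem{am} E. Allender, M. Mahajan. The complexity of planarity testing. \emph{Inform. and Comput.} 189, 2004.
\bibitem{av} N. Anari, V. V. Vazirani. Planar graph perfect matching is in NC. arXiv:1709.07822.
\bibitem{av2} N. Anari, V. V. Vazirani. Matching is as easy as the decision problem, in the NC model. arXiv:1901.10387.
\bibitem{baker} B. S. Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{J. ACM} 41, 1994.
\bibitem{meta} H. L. Bodlaender, F. V. Fomin, D. Lokshtanov, E. Penninkx, S. Saurabh, D. M. Thilikos. (Meta) Kernelization. \emph{J. ACM} 63, 2016.
\bibitem{cggrt} A. Chatterjee, S. Ghosh, R. Gurjar, R. Raj, T. Thierauf. Bipartite matching is in NC. ECCC TR26-100, 2026.
\bibitem{cgs} M. Cygan, H. N. Gabow, P. Sankowski. Algorithmic applications of Baur--Strassen's theorem: shortest cycles, diameter, and matchings. \emph{J. ACM} 62, 2015.
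\bibitem{dkr} S. Datta, R. Kulkarni, S. Roy. Deterministically isolating a perfect matching in bipartite planar graphs. arXiv:0802.2850.
\bibitem{edmonds} J. Edmonds. Maximum matching and a polyhedron with 0,1-vertices. \emph{J. Res. Nat. Bur. Standards} 69B, 1965.
\bibitem{ev} D. Eppstein, V. V. Vazirani. NC algorithms for computing a perfect matching and a maximum flow in one-crossing-minor-free graphs. arXiv:1802.00084.
\bibitem{fgt} S. Fenner, R. Gurjar, T. Thierauf. Bipartite perfect matching is in quasi-NC. arXiv:1601.06319.
\bibitem{fisher} M. E. Fisher. On the dimer solution of planar Ising models. \emph{J. Math. Phys.} 7, 1966.
\bibitem{gabow} H. N. Gabow. A combinatoric interpretation of dual variables for weighted matching and $f$-factors. \emph{Theoret. Comput. Sci.} 454, 2012.
\bibitem{gs} H. N. Gabow, P. Sankowski. Algebraic algorithms for $b$-matching, shortest undirected paths, and $f$-factors. arXiv:1304.6740.
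\bibitem{kasteleyn} P. W. Kasteleyn. Graph theory and crystal physics. In \emph{Graph Theory and Theoretical Physics}, 1967.
\bibitem{lt} R. J. Lipton, R. E. Tarjan. Applications of a planar separator theorem. \emph{SIAM J. Comput.} 9, 1980.
\bibitem{msv} M. Mahajan, P. R. Subramanya, V. Vinay. The combinatorial approach yields an NC algorithm for computing Pfaffians. \emph{Discrete Appl. Math.} 143, 2004.
\bibitem{mv} M. Mahajan, K. R. Varadarajan. A new NC-algorithm for finding a perfect matching in bipartite planar and small genus graphs. STOC 2000.
\bibitem{mnn} G. B. Mertzios, A. Nichterlein, R. Niedermeier. The power of data reduction for matching. arXiv:1609.08879.
\bibitem{mn} G. L. Miller, J. Naor. Flow in planar graphs with multiple sources and sinks. \emph{SIAM J. Comput.} 24, 1995.
\bibitem{reingold} O. Reingold. Undirected connectivity in log-space. \emph{J. ACM} 55, 2008.
\bibitem{sankowski} P. Sankowski. NC algorithms for weighted planar perfect matching and related problems. arXiv:1709.07869.
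\bibitem{st} O. Svensson, J. Tarnawski. The matching problem in general graphs is in quasi-NC. FOCS 2017.
\end{thebibliography}

\appendix
\section{Finding Blossoms}\label{app:blossoms}
\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Run Edmonds' primal-dual algorithm for minimum weight perfect matching on $G^+$. It maintains a laminar family with properties 1 and 2, and with $\pi_B\ge0$ for $|B|>1$. Since $|V^+|$ is odd, it stops with a set $I$ of inner vertices such that more than $|I|$ of its blossoms are components of $G^+-I$. If $v\in I$, then $G^+-v$ has no perfect matching. So $I$ is empty, and $V^+$ itself is a blossom. Finally, discard the sets with $1<|B|<|V^+|$ and $\pi_B=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compute}]
All sums below are over $\cB\setminus\{V^+\}$. A perfect matching of $G^+-v$ leaves every odd set that avoids $v$, so it weighs at least $\sum_{X\not\ni v}\pi_X$. The matching $N(V^+,v)$ attains this bound. With $C=\sum_X\pi_X$ we get
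\[
\mu(v)=C-\sum_{X\ni v}\pi_X.
\]
Put $\theta_B=2C-2\sum_{X\supseteq B}\pi_X$. For $v\in B$ we have $\theta_B/2-\mu(v)=\sum_{v\in X\subsetneq B}\pi_X$, which is the length of the tree path from $B$ to $v$. Also $w(N(B,u))=\sum_{u\notin X\subsetneq B}\pi_X$, and this differs from $\mu(u)$ by a number that depends only on $B$.

Let $\zeta(uv)=w(uv)+\mu(u)+\mu(v)$. If $B$ is the least blossom containing $u$ and $v$, then $\zeta(uv)\ge\theta_B$, with equality exactly for tight edges. The numbers $\theta_B$ strictly increase towards the root. The tight edges inside a blossom form a factor critical graph, so they connect it. It follows that, for every $\theta$, the nontrivial components of $(V^+,\{e:\zeta(e)\le\theta\})$ are the maximal blossoms with $\theta_B\le\theta$. We try all values of $\zeta$ in parallel as $\theta$. This finds $\cB$, and $\theta_B$ is the least value for which $B$ is a component.
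\end{proof}

\section{Proof of Lemma~\ref{lem:division}}\label{app:division}
Compute breadth-first levels in each component of $G$. Put into $S$ the smallest class of levels modulo $K$. Let $C$ be a remaining component with more than $K^2$ vertices. Contract all levels that precede $C$ to one root, and keep only this root and $C$. If no level precedes $C$, use the original root. We get a planar graph with a spanning tree of depth at most $K$.

Embed this graph, and put in each face a new vertex joined to all its corners. Add each new vertex to the spanning tree as a leaf. There are now $O(|C|)$ faces, and all are triangles. The duals of the non-tree edges form a tree $T^*$ on the triangles, of maximum degree $3$.

Mark every $K^2$-th node on a walk around $T^*$, and close the marking as in Section~\ref{sec:shrink}. Remove the edges of $T^*$ at marked nodes. This removes $O(|C|/K^2)$ edges and leaves parts with at most $2K^2$ triangles each. For every removed edge, add to $S$ the vertices of $C$ on the fundamental cycle of the corresponding non-tree edge. Each cycle has length $O(K)$, so we add $O(|C|/K)$ vertices.

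Two triangles in different parts are separated by one of these cycles. Hence all triangles around a vertex of $C\setminus S$ belong to the same part. Adjacent vertices share a triangle. So each component of $C-S$ lies within one part and has at most $6K^2$ vertices. All steps are elementary. \qed

\end{document}
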